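\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{Theorem}{\bf Theorem}
\newtheorem{Proposition}[Theorem]{\bf Proposition}
\newtheorem{Corollary}[Theorem]{\bf Corollary}

\def\e{{\epsilon}}
\def\k{{\bf k}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\ot}{\otimes}
\newcommand{\Ku}{\operatorname{Ku}}

\begin{document}

\title[Kuperberg's invariant from a planar algebra]
{\bf Kuperberg's invariant from a planar algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kodiyalam and Sunder that the planar
algebra of a semisimple and cosemisimple Hopf algebra, evaluated on a Heegaard
diagram, yields Kuperberg's invariant. The proof rests on an identity for
plane graphs, which a final section establishes by induction on the number of
edges.
\end{abstract}

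\maketitle

\section{Introduction}

Fix an algebraically closed field $\k$ of any characteristic, a semisimple and
cosemisimple Hopf algebra $H$ of dimension $n$ over $\k$, and $\delta\in\k$
with $\delta^2=n1_\k$. We write $\Delta_k(x)=x_1\ot\cdots\ot x_k$ for iterated
coproducts, with $\Delta_0=\e$. Let $\phi\in H^*$ and $h\in H$ be the traces
of the regular representations of $H$ and $H^*$. Both algebras are
multi-matrix algebras, so the left and right regular representations have the
same trace. Further copies of $h$ are written $h'$ or $h^t$.

The following facts are standard; see \cite{LrsRdf} and \cite{TngGlk}. We have
$\delta\neq0$ and $S^2=id$. The traces $\phi$ and $h$ are non-degenerate, are
two-sided integrals fixed by $S$, and satisfy
$\e(h)=\phi(1)=\phi(h)=\delta^2$. In particular $\Delta_k(h)$ is invariant
under cyclic permutations, and
\[
x_2Sx_1=(Sx_2)x_1=\e(x)1,\qquad \phi(x_1)x_2=x_1\phi(x_2)=\phi(x)1 .
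\]
We shall make constant use of the symmetric non-degenerate bilinear form
\[
(x,y)=\delta^{-1}\phi\big((Sx)y\big)
\]
on $H$. It satisfies
\begin{equation}\label{form}
(zx,y)=(x,(Sz)y),\qquad (xz,y)=(x,ySz),\qquad (h_2,x)\,h_1=\delta x .
\end{equation}
The first two equations are immediate. For the third, apply
$id\ot\delta^{-1}\phi$ to the familiar identity $h_1\ot(Sx)h_2=xh_1\ot h_2$.

For planar algebras we refer to \cite{Jns}, and adopt the conventions of
\cite{KdySnd1}. In \cite{KdySnd3}, Kodiyalam and Sunder attach a number to a
planar algebra and a Heegaard diagram, and prove that for the planar algebra
$P(H)=P(H,\delta)$ of \cite{KdySnd2} this number is Kuperberg's invariant
\cite{Kpr}. Their proof rewrites explicit dual bases by means of the exchange
relation, passes to $P(H^*)$ by the Fourier transform and a duality theorem
for planar algebras, and evaluates four families of loops there. It then
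recombines the resulting terms through a duality for spherical graphs, itself
deduced from the duality theorem.

Our purpose is to give a simpler proof. We show that the partition function of
the relevant network is a contraction of tensors. In this contraction each
handle carries the idempotent $\delta^{-2}\Delta_k(h)$ and each upper circle
computes a trace in the regular representation, and that is Kuperberg's
formula. The proof needs neither $P(H^*)$, nor the duality theorem, nor the
Fourier transform, nor explicit bases. Beyond what is required to state the
theorem, we take from \cite{KdySnd2} only the dimensions of the spaces
$P(H)_k$ and the rule for evaluating a closed network. Both are also used in
\cite{KdySnd3}, and no result of \cite{KdySnd3} is assumed.

Several of the ideas have earlier sources. Reading one family of Heegaard
circles as projections onto invariants and the other as traces is the method
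by which Barrett and Westbury \cite{BrrWst} compare Kuperberg's invariant with
their state sum. Costantino, Geer, Patureau-Mirand and Turaev
\cite{CstGrPtrTrv} recover the invariant by cutting a handlebody along discs
and inserting dual bases. These two papers work with $H$-modules and not with
$P(H)$. Planar algebras of invariant tensors occur in \cite{Jns} and
\cite{Bnc}. Our `stars' are essentially the tangles $C_k$ of \cite{KdySnd3},
and Proposition \ref{graph} is a reformulation of the graph duality of that
paper, for which its authors ask for a direct proof. The direct proof given
here uses contraction and deletion of edges, moves familiar from Hopf algebra
gauge theory \cite{MsbWs}. The contraction step is an iterated form of the
exchange relation of \cite{Lnd}.

We recall Kuperberg's invariant in \S2, and the planar algebra construction in
\S3, which ends with the statement of the theorem. In \S4 we deduce the
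theorem from Proposition \ref{graph}. That proposition is proved in \S5.

\section{Kuperberg's invariant}

Let $(\Sigma,U^1,\dots,U^g,L_1,\dots,L_g)$ be a Heegaard diagram of a closed
oriented 3-manifold $M$. Thus $\Sigma$ is a closed oriented surface of genus
$g$, the upper circles $U^i$ and the lower circles $L_t$ form two transverse
systems of disjoint circles, and cutting along either system leaves a sphere
with $2g$ holes. Give each circle an orientation, and a base-point away from
the crossings. Let $k_t$ be the number of crossings on $L_t$, and let $c$ and
$d$ be the numbers of upper and lower circles without crossings.

At a crossing $q$, put $T_q=id$ if the tangents to the lower and the upper
circle, in this order, are positively oriented, and $T_q=S$ otherwise. Take a
copy $h^t$ of $h$ for each $L_t$, and mark the $p$-th crossing $q$ of $L_t$
with $T_qh^t_p$. Let $w^i$ be the product of the marks met along $U^i$,
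written from left to right; an empty product is $1$. Kuperberg's invariant is
\begin{equation}\label{kup}
\Ku(M,H)=\delta^{-2g+2d}\prod_{i=1}^g\phi(w^i).
\end{equation}
Expanding each $\phi(w^i)$ by the coproduct of $H^*$ turns this into the
expression
$\delta^{-2g+2c+2d}\prod_q\langle h^{t(q)}_{p(q)},T_q\phi^{i(q)}_{j(q)}\rangle$
of \cite[\S2]{KdySnd3}. By \cite{Kpr}, it depends only on $M$ and $H$. We
shall need only its independence of the orientations and base-points of the
circles.

\section{The planar algebra construction}

Let $P$ be a connected, spherical, non-degenerate planar algebra of modulus
$\delta$, and write $P_0$ for $P_{0_+}$. Let $\tau_k$ be the normalised
picture trace on $P_k$. Set $c_k=\sum_j x^j\ot y^j$, where $\{x^j\}$ and
$\{y^j\}$ are any bases of $P_k$ that are dual for the pairing $\tau_k(xy)$.

Cut $\Sigma$ along the lower circles and delete a point lying on none of the
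circles. The result is the oriented plane with $2g$ holes, bounded by two
copies $L_t^+,L_t^-$ of each $L_t$. Widen what remains of the upper circles
into black bands. The hole bounded by $L_t^\pm$ is then a $k_t$-box, whose $*$
we place at the first marked point clockwise from the base-point. Call this
planar network $N$, order its boxes as $L_1^+,L_1^-,\dots,L_g^+,L_g^-$, and
define, as in \cite[\S3]{KdySnd3},
\begin{equation}\label{tau}
\tau^P(N)=\delta^{-(k_1+\cdots+k_g)}Z^P_N(c_{k_1}\ot\cdots\ot c_{k_g}).
\end{equation}

From now on $P=P(H)$. This planar algebra is generated by 2-boxes labelled
linearly by elements of $H$. We use the following two facts from
\cite[\S4]{KdySnd2} (Theorem 9 and Corollary 3 in the arXiv version).

\smallskip\noindent
{\em Structure.} $P$ is connected, spherical and non-degenerate, has modulus
$\delta$, and $\dim P_k=n^{k-1}$ for $k\geq1$.

\smallskip\noindent
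{\em The loop rule.} To evaluate a network of labelled 2-boxes, replace each
box by two marked strands:
\[
\begin{tikzpicture}[scale=.8]
\fill[black!20] (0,0) rectangle (.6,2);
\draw (0,0)--(0,2) (.6,0)--(.6,2);
\draw[fill=white] (-.2,.7) rectangle (.8,1.3);
\node at (.3,1) {$a$};
\node at (-.17,1.48) {$*$};
\node at (1.8,1) {$\longmapsto$};
\fill[black!20] (3.4,0) rectangle (4,2);
\draw[->] (3.4,2)--(3.4,0);
\draw[->] (4,0)--(4,2);
\node[left] at (3.4,1) {$a_1$};
\node[right] at (4,1) {$Sa_2$};
\end{tikzpicture}
\]
Here $a_1$ marks the strand through the $*$. On each resulting loop, multiply
the marks in the direction of the arrows, that is, travelling with black on
the left, and apply $\delta^{-1}\phi$. The value of the network is the product
of these numbers. (The direction of reading is the one spelt out in
\cite[\S5]{KdySnd3}.)

\begin{Theorem}[Kodiyalam--Sunder]\label{main}
For every Heegaard diagram of $M$, we have $\tau^{P(H)}(N)=\Ku(M,H)$.
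\end{Theorem}

\section{Agreement of the two constructions}

For $k\geq0$ and $\ba=a^1\ot\cdots\ot a^k$, define the {\em star}
$Y(\ba)\in P_k$ as follows. It consists of a central black disc joined to the
external box by $k$ black bands, numbered clockwise from the external $*$. The
$p$-th band carries a 2-box labelled $a^p$, placed as in the picture above
with the centre at the bottom. Extend $Y$ linearly to $H^{\ot k}$. Define also
\[
\pi:H^{\ot k}\to H^{\ot k},\qquad \pi(\ba)=\delta^{-2}\,\ba\,\Delta_k(h).
\]
Since $hh=\delta^2h$, the map $\pi$ is idempotent.

Let $G$ be a finite graph embedded in the plane. It may be disconnected, and
may have self-loops, multiple edges and isolated vertices. A {\em labelling}
assigns to each vertex $v$ a tensor $\ba^v\in H^{\ot\deg v}$, whose factors
correspond to the half-edges at $v$ in clockwise order. A labelled graph
determines two scalars:
\begin{itemize}
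\item $Z(G)$ is the value of the network obtained by placing the star
$Y(\ba^v)$ at each vertex $v$ and joining the bands along the edges;
\item $C(G)$ is obtained by placing the tensor $\delta\pi(\ba^v)$ at each
vertex $v$ and {\em contracting}, that is, applying the form $(\ ,\ )$ to the
two factors at the ends of each edge.
\end{itemize}

\begin{Proposition}\label{graph}
For every labelled plane graph $G$, we have $Z(G)=C(G)$.
\end{Proposition}

We postpone its proof to \S5.

\begin{proof}[Proof of Theorem \ref{main}]
We first find $c_k$. Extend $(\ ,\ )$ to $H^{\ot k}$ factor by factor. By
(\ref{form}) and $Sh=h$, the transpose $\pi'$ of $\pi$ is right multiplication
by
\[
\delta^{-2}Sh_1\ot\cdots\ot Sh_k=\delta^{-2}h_k\ot\cdots\ot h_1 .
\]
Put $Y'(b^1\ot\cdots\ot b^k)=Y(b^k\ot\cdots\ot b^1)$. The tensor that replaces
the star $Y'(\bb)$ in Proposition \ref{graph} is then $\delta\pi'(\bb)$,
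provided its bands are listed anticlockwise.

Choose a basis $u^1,\dots,u^r$ of the image of $\pi$, and define
$v^j\in H^{\ot k}$ by
\begin{equation}\label{pi}
\pi(x)=\sum_j(x,v^j)\,u^j\qquad(x\in H^{\ot k}).
\end{equation}
Since $\pi$ is idempotent, we have $\pi u^j=u^j$ and $\pi'v^j=v^j$, and the
numbers $(u^i,v^j)$ form the identity matrix. The stars $Y(u^j)$ and $Y'(v^j)$
are therefore replaced simply by $\delta u^j$ and $\delta v^j$.

The network that computes $\delta^k\tau_k(xy)$ joins the $p$-th band of $x$,
counted clockwise, to the $p$-th band of $y$, counted anticlockwise.
Proposition \ref{graph}, applied to two vertices joined by $k$ edges, gives
\[
\delta^k\tau_k\big(Y(u^i)Y'(v^j)\big)=\delta^2(u^i,v^j).
\]
Hence the families $\{Y(u^j)\}$ and $\{\delta^{k-2}Y'(v^j)\}$ are dual to each
other, and in particular linearly independent. They are bases, because
$r\geq\dim P_k$. Indeed $r=1$ for $k=0$, while for $k\geq1$ the identity
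$(id^{\ot(k-1)}\ot\phi)\,\pi(\ba\ot1)=\ba$ on $H^{\ot(k-1)}$ shows that
$r\geq n^{k-1}$. Thus
\begin{equation}\label{ck}
\delta^{-k}c_k=\delta^{-2}\sum_jY(u^j)\ot Y'(v^j).
\end{equation}

Now substitute (\ref{ck}) into (\ref{tau}). An upper circle $U^i$ without
crossings gives two unmarked loops, and so a factor $\delta^2=\phi(w^i)$. The
rest is the network of a plane graph, whose vertices are the $2g$ holes and
whose edges are the arcs of the upper circles. By Proposition \ref{graph}, we
evaluate it by placing $\sum_ju^j\ot v^j$ (for $k=k_t$) on each pair
$L_t^+,L_t^-$ and contracting along the arcs.

Let $e\ot f\in H\ot H$, with summation understood, be the tensor dual to the
form, so that $(x,f)e=x=(x,e)f$. If $e^p\ot f^p$ are copies of it, then
(\ref{pi}) says that
\begin{equation}\label{handle}
\sum_ju^j\ot v^j=\delta^{-2}\,(e^1h_1\ot\cdots\ot e^kh_k)\ot
(f^1\ot\cdots\ot f^k)
\end{equation}
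for $k\geq1$. For $k=0$ the left side is $1$. The scalars in (\ref{handle})
thus contribute $\delta^{-2(g-d)}$ in all.

Orient $L_t$ so that $L_t^+$ runs clockwise, and hence $L_t^-$ anticlockwise,
and use the same base-points in \S2 as in \S3. By (\ref{handle}), the $p$-th
crossing $q$ of $L_t$ carries $eh^t_p$ on $L_t^+$ and $f$ on $L_t^-$. At $q$,
the upper circle disappears into one hole and emerges from the other. The
tangent to a clockwise circle and its outward normal are positively oriented,
so the upper circle emerges from $L_t^+$ exactly when $T_q=id$. Regard the
tensor at $q$ as a map $H\to H$, by pairing the argument with the factor at
which the upper circle disappears. This map is
\[
x\mapsto(x,f)\,eh^t_p=xh^t_p\quad\text{if }T_q=id,\qquad
x\mapsto(x,eh^t_p)\,f=xSh^t_p\quad\text{if }T_q=S .
\]
In both cases it is right multiplication by $T_qh^t_p$. Contracting along the
arcs of $U^i$ composes these maps in order and takes the trace. The composite
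is right multiplication by $w^i$, whose trace is $\phi(w^i)$. Therefore
$\tau^P(N)=\delta^{-2g+2d}\prod_i\phi(w^i)$, which is (\ref{kup}).
\end{proof}

\section{On plane graphs and Hopf algebras}

The loop rule describes $Z(G)$ without reference to planar algebras. The loops
are the boundary components of a thickening of $G$. Consider a half-edge
labelled $a$, seen from its vertex. A loop runs inwards along its left side,
reading $a_1$, and a loop runs outwards along its right side, reading $Sa_2$.
This has two consequences.
\begin{enumerate}
\item[(i)] At the corner between a half-edge labelled $a$ and its clockwise
successor labelled $b$, a loop comes in along $b$ and leaves along $a$,
reading $b_1Sa_2$.
\item[(ii)] Suppose the two halves of an edge are labelled $a$ and $b$, and
put $z=(Sa)b$. The side running from $a$ to $b$ reads $(Sa_2)b_1=z_1$, and the
side running from $b$ to $a$ reads $(Sb_2)a_1=Sz_2$.
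\end{enumerate}

\begin{proof}[Proof of Proposition \ref{graph}]
Both $Z$ and $C$ are linear in each $\ba^v$ and multiplicative over connected
components. Neither depends on which half-edge at a vertex is listed first;
for $C$, this is the cyclic invariance of $\Delta_k(h)$. So we may take $G$
connected and each $\ba^v$ a pure tensor, and induct on the number of edges.
For a single vertex with no edges and label $1\in\k$, we have
$Z=\delta^{-1}\phi(1)=\delta=\delta^{-1}\e(h)=C$.

\smallskip\noindent
{\em Case 1: some edge joins two distinct vertices.} Write their labels as
$\ba\ot a$ and $b\ot\bb$, where $a$ and $b$ lie on that edge,
$\ba=a^1\ot\cdots\ot a^m$ and $\bb\in H^{\ot l}$. Put $z=(Sa)b$. Form $G'$ by
shrinking the edge to a point, and give the merged vertex the label
$\ba\Delta_m(z)\ot\bb$. It is enough to see that $C(G)=C(G')$ and
$Z(G)=Z(G')$.

By (\ref{form}), contracting the tensors of the two vertices along the edge
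gives
\begin{align*}
\delta^{-2}(ah_2,bh'_1)\;\ba\Delta_m(h_1)\ot\bb\Delta_l(h'_2)
&=\delta^{-2}(h_2,zh'_1)\;\ba\Delta_m(h_1)\ot\bb\Delta_l(h'_2)\\
&=\delta^{-1}\,\ba\Delta_m(zh'_1)\ot\bb\Delta_l(h'_2)\\
&=\delta\pi\big(\ba\Delta_m(z)\ot\bb\big).
\end{align*}
Hence $C(G)=C(G')$.

The thickenings of $G$ and $G'$ have the same loops. Suppose $m\geq1$. For
$1\leq p<m$, the corner of $G'$ between the half-edges labelled $a^pz_p$ and
$a^{p+1}z_{p+1}$ reads, by (i),
\[
a^{p+1}_1\,z_{2p+1}(Sz_{2p})\,Sa^p_2 .
\]
Since $x_2Sx_1=\e(x)1$, the factors coming from $z$ cancel at each of these
corners. After renumbering, all that remains of $z$ is $z_1$, read just after
$a^1_1$, and $Sz_2$, read just before $Sa^m_2$. By (i) and (ii), these are
exactly the contributions of the two sides of the edge in $G$. If $m=0$, the
two sides are consecutive on one loop, and read $(Sz_2)z_1=\Delta_0(z)1$. In
either case $Z(G)=Z(G')$.

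\smallskip\noindent
{\em Case 2: $G$ has one vertex and at least one edge.} The edges pair off the
half-edges without crossings, so some edge joins a half-edge to its clockwise
successor. Write the label of the vertex as $a\ot b\ot\bb$, where $a$ and $b$
lie on that edge and $\bb\in H^{\ot l}$. Form $G'$ by deleting the edge, and
give its vertex the label $\bb$. By (\ref{form}),
\[
(ah_1,bh_2)\,\Delta_l(h_3)=(a,bh_2Sh_1)\,\Delta_l(h_3)=(a,b)\,\Delta_l(h),
\]
so $C(G)=(a,b)\,C(G')$. By (i), the side of the edge running from $a$ to $b$
closes up into a loop by itself. By (ii), with $z=(Sa)b$, the two sides
together contribute
\[
\delta^{-1}\phi(z_1)\,Sz_2=\delta^{-1}\phi(z)1=(a,b)1 .
\]
So $Z(G)=(a,b)\,Z(G')$ as well, and the induction is complete.
\end{proof}

This finishes the proof of Theorem \ref{main}. We close by noting that the
same induction provides the direct proof requested in \cite[\S5]{KdySnd3}.

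Let $G$ be a directed graph on the oriented sphere, with edge set $E$. At each
vertex $v$, distribute $\delta^{-1}\Delta_{\deg v}(h)$ clockwise over the
half-edges. On each edge form $xSy$, where $x$ and $y$ are the factors at its
initial and final ends. This defines $V(G,H)\in H^{\ot E}$. Likewise,
distribute $\delta^{-1}\Delta_k(\phi)$ over the $k$ sides of edges that make
up each loop, in the order of reading. On each edge form $\psi S\chi$, where
$\psi$ and $\chi$ are the factors on its left and right. This defines
$F(G,H^*)\in(H^*)^{\ot E}$. Let $\mathcal F:H\to H^*$ be the Fourier
transform, given by $\mathcal F(x)(a)=\delta^{-1}\phi(xa)$.

\begin{Corollary}[Kodiyalam--Sunder]
$F(G,H^*)=\mathcal F^{\ot E}\big(V(G,H)\big)$.
\end{Corollary}

\begin{proof}
Delete a point of the sphere not on $G$. Label the initial half of each edge
$s\in E$ by an arbitrary $a^s\in H$ and its final half by $1$, and evaluate
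both sides on $\ot_sa^s$. Since $(\psi S\chi)(a)=\psi(a_1)\chi(Sa_2)$, the
left side gives $Z(G)$. Since $\mathcal F(xSy)(a)=(y,ax)$, the right side
gives $C(G)$.
\end{proof}

\end{document}
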